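# Adapting to rank through depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution of a deep linear network with independent Gaussian weights, used to estimate a $d\times d$ matrix of unknown rank $r$. For a network of depth $L$ and width $N$, the contraction rate is governed by the effective depth $t=Ld/N$. Once $t$ is of order $\log^2 d$, a single choice of weight variance gives the minimax squared error $rd$ for all $r\le d/t$, with no logarithmic loss, hyperprior or tempering. For $L\le d^{1/10}$ this threshold is sharp: at smaller effective depth, no variance gives the minimax rate. In matrix denoising, the posterior mean of a sufficiently deep network also approaches the optimal singular value shrinker.

**Keywords:** Bayesian neural networks, deep matrix factorization, low-rank estimation, adaptation, posterior contraction.

## 1 Introduction

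A $d\times d$ matrix of rank $r$, observed in unit Gaussian noise, can be estimated with squared Frobenius error of order $rd$. This order is minimax, and penalized estimators attain it without knowing $r$ [10, 11]. A common Bayesian approach writes the matrix as a product of two Gaussian factors [23]. Guarantees for Bayesian low-rank estimators typically rely on a prior on the rank, hyperpriors on the column variances, or a specially designed spectral prior. They usually carry logarithmic factors and often require a tempered likelihood [4, 5, 13, 16, 21].

Deep linear networks offer another route, since products of many matrices favour low rank [7]. With Gaussian weights they are a standard model in Bayesian deep learning [8, 20]. Hanin and Zlokapa [18] solve the noiseless problem exactly for a scalar output, where there is no rank to learn. Alexander et al. [3] show, in noiseless matrix sensing, that sampling from the prior conditioned on fitting the data generalizes better with depth and worse with width. Singular learning theory describes the large-sample limit in fixed dimension [6, 25]. These works leave open whether depth alone makes the Gaussian posterior statistically optimal in high dimension, and how much depth this takes.

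Depth acts on the prior by making its tails heavier [26]. Heavy tails combined with a very small deterministic scale can replace a hyperprior. This was shown for series priors in [1], and for stretched exponential tails in [2], where an exponent of order $1/\log n$ gives optimal rates up to logarithms. We also use a small deterministic scale. Our prior has dependent entries, however, and we ask for the exact rate.

Our results are as follows.

1. We bound the contraction rate of the ordinary posterior in terms of depth, width and variance. The bound covers denoising, multi-output regression and Gaussian sensing. It equals the minimax rate at effective depth of order $\log^2d$, and sensing then needs only of order $rd$ measurements.
2. We prove a lower bound valid for every variance. It shows that effective depth of order $\log^2 d$ is necessary. For $N=d$, depth $\log d$ loses exactly a factor $\log d$, and any fixed depth loses a power of $d$.
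3. In denoising, we show that the posterior mean approaches the optimal shrinker of [14, 24], so that its asymptotic loss is nearly optimal, constant included.

*Statistical model.* For a linear map $\mathcal X:\mathbb R^{d\times d}\to\mathbb R^m$, we observe
$$y=\mathcal X(M_0)+\xi,\qquad \xi\sim\mathcal N(0,I_m).$$
We consider two designs.

- **(A)** $\mathcal X$ is fixed and, for all $\Delta$,
$$\tfrac12\|\Delta\|_F^2\le\|\mathcal X\Delta\|^2\le2\|\Delta\|_F^2.\tag{1}$$
- **(B)** $\mathcal X(M)_j=\langle X_j,M\rangle/\sqrt m$, where the $X_j$ are independent standard Gaussian matrices.

Design (A) includes denoising, $Y=M_0+Z$. It also includes regression $y_i=Ax_i+\xi_i$, $i\le n$, with a well-conditioned design. There $M_0=\sqrt nA$, and the rate $rd$ becomes $rd/n$.

*Posterior distribution.* With $\Delta=M-M_0$, the posterior $\Pi(\cdot\mid y)$ has density with respect to the prior $\Pi$ proportional to
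$$\mathcal L(M)=\exp\{\langle\xi,\mathcal X\Delta\rangle-\|\mathcal X\Delta\|^2/2\}.$$
Its mean is denoted by $\hat M$.

*Notation.* The singular values of $A$ are $s_1(A)\ge s_2(A)\ge\cdots$. Its operator, Frobenius and nuclear norms are $\|A\|$, $\|A\|_F$ and $\|A\|_*$. Constants $C$ are absolute unless stated otherwise, and $d$ exceeds an absolute constant.

*Outline.* Section 2 gives the contraction rates and Section 3 the result on shrinkage. A discussion follows in Section 4, and Theorem 1 is proved in Section 5. The supplement contains the other proofs and the technical lemmas.

## 2 Deep linear priors

*Definition of the prior.* Let $N\ge d$ and $L\ge2$. The prior $\Pi=\Pi(L,N,\sigma)$ is the law of
$$M=\sigma P,\qquad P=G_L\cdots G_1 .$$
Here $G_1$ is $N\times d$, $G_L$ is $d\times N$, and the other factors are $N\times N$. All entries are independent, and those of $G_l$ are $\mathcal N(0,1/n_l)$, where $n_l$ is its number of rows. Any choice of layerwise variances gives this law for some $\sigma$. We have $E\|M\|_F^2=\sigma^2d$, and $\Pi$ is invariant under left and right multiplication by orthogonal matrices.

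*Assumption on $M_0$, targeted rate.* Let $\mathcal M(r,R)$ be the set of matrices with rank at most $r$ and operator norm at most $R$. Set
$$t=\frac{Ld}{N},\qquad \Lambda(u)=\frac Nd\,u\,(e^{u/L}-1).$$
The quantity $t$ is an analogue of the effective depth of [18]. Informally, $d\Lambda(u)$ is the prior cost of amplifying one direction by a factor $e^u$. We have $\Lambda(u)\ge u^2/t$ for all $u>0$, and $\Lambda(u)\le2u^2/t$ for $u\le L$.

### 2.1 Contraction rates

**Theorem 1 (Upper bound).** *There are absolute constants $K,C$ with the following property. Let $L\ge3$, $R\ge1$ and $\sigma=e^{-\kappa/2}$, where*
$$\kappa\ge K\log(NR)\qquad\text{and}\qquad\kappa^2\ge Kt.\tag{2}$$
*Let $1\le r\le\min(d,N/L)$ and $\varepsilon^2=rd\,\Lambda(8\kappa)$. Assume (A), or (B) with $m\ge C\varepsilon^2$. Then, for every $M_0\in\mathcal M(r,R)$,*
$$E\,\Pi\big(\|M-M_0\|_F^2>C\varepsilon^2\mid y\big)\le Ce^{-d}.$$
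*Under (A), we also have $\|\hat M-M_0\|_F^2\le C\varepsilon^2$ with probability at least $1-e^{-d}$.*

The proof is in Section 5. The prior does not depend on $r$, and $R$ enters only through its logarithm. When $\kappa^2\asymp t$, the rate is $\varepsilon^2\asymp rd$.

**Theorem 2 (Lower bound).** *Assume (A), and let $2\le L\le d^{1/10}$ and $1\le r\le d^{1/3}$. Suppose that*
$$z:=\min\{\Lambda(\tfrac1{16}\log d),\ d^{1/40}\}\ge1 .$$
*Then, for every $\sigma>0$, there is $M_0\in\mathcal M(r,d)$ such that*
$$E\,\Pi\big(\|M-M_0\|_F^2\le rdz/300\mid y\big)\le2e^{-rdz/150}.$$

The proof is in Section A.1. A small variance makes the posterior miss singular values well above the noise level, while a large variance keeps it away from $M_0=0$. The theorem allows $\sigma$ to depend on $r$. For fixed $L$, including the classical case $L=2$, the loss $z$ is a power of $d$.

### 2.2 Adaptation with growing depth

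Say that the posterior *contracts at rate* $\varepsilon_d^2$ if, for some constant $C'$,
$$\sup_{M_0\in\mathcal M(r,d)}E\,\Pi\big(\|M-M_0\|_F^2>C'\varepsilon_d^2\mid y\big)\to0\qquad(d\to\infty).$$

**Corollary 1.** *Assume (A) and fix $a\ge1$. Let $d\le N\le d^a$, $3\le L\le d^{1/10}$ and $1\le r\le d^{1/3}$.*

1. *Some sequence $\sigma$ gives contraction at the minimax rate $rd$ if and only if $\liminf t/\log^2d>0$. In that case, the same $\sigma$ works for all ranks up to $\min(d,d/t)$.*
2. *If $L\ge\log d$ and $t\ge d^{-1/50}$, the best rate over all choices of $\sigma$ is, up to constants,*
$$rd\Big(1+\frac{\log^2d}{t}\Big).$$

The proof is in Section A.2.

## 3 Optimal singular value shrinkage

Consider $Y=M_0+Z$, where $Z$ is standard Gaussian. Suppose that $M_0$ has nonzero singular values $x_i\sqrt d$, with $r$ and $x_1>\dots>x_r>0$ fixed. Write $Y=\sqrt d\sum_iy_iu_iv_i^\top$ for the singular value decomposition, and set
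$$M^*=\sqrt d\sum_{i\le r}\eta^*(y_i)u_iv_i^\top,\qquad\eta^*(y)=\sqrt{(y^2-4)_+}.$$
By [14, 24], $\|M^*-M_0\|_F^2/d$ converges to $\sum_i\ell(x_i)$, where $\ell(x)=x^2$ for $x\le1$ and $\ell(x)=2-x^{-2}$ for $x>1$. No continuous shrinker has a smaller limit.

**Theorem 3.** *There are $\omega_0,C_x>0$, depending only on $(x_1,\dots,x_r)$, such that the following holds. Fix $\omega\in(0,\omega_0]$. Suppose that $t=o(d)$ and $\omega t\ge4K^2\log^2N$, and take $\sigma=e^{-\kappa/2}$ with $\kappa^2=\omega t$. Then, with probability tending to one as $d\to\infty$,*
$$\|\hat M-M^*\|_F^2\le C_x\,\omega^{1/3}d .$$

The proof is in Section A.3. For polynomial widths, an effective depth equal to a large multiple of $\log^2d$ thus brings the loss of the posterior mean arbitrarily close to the optimal limit.

## 4 Discussion

The threshold $\log^2d$ comes from two competing requirements. To keep unused directions negligible, $\sigma$ must be polynomially small, so each signal direction must be amplified by a power of $d$. This costs about $d\log^2d/t$ in log-probability, whereas the minimax rate allows only $d$ per direction. The much larger cost of locating the singular vectors does not matter, because it appears in both the numerator and the denominator of Bayes' formula.

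Several questions remain. Theorem 1 covers ranks up to $N/L$ and signals with $\log R\le\kappa/K$. Theorem 2 requires $L\le d^{1/10}$. At fixed depth, the powers of $d$ in the two bounds do not match. We do not treat matrix completion, nonlinear activations or the cost of sampling from the posterior.

## 5 Proof of Theorem 1

Write $s_i=s_i(M_0)$ for $i\le r$, and set
$$\mathcal V=\prod_{i\le r}(1+s_i^2/d)^{-d},\qquad k(M)=\#\{i:s_i(M)>1/d\}.$$
By (2), $\Lambda(8\kappa)\ge\Lambda(\kappa/8)\ge K/64$. In particular $\varepsilon^2\ge rd$.

*A good event.* Under (A), put $k_0=d$. Under (B), Theorem 2.3 of [11] gives $c_0>0$ such that (1) holds for all $\Delta$ of rank at most $c_0m/d$, with probability at least $1-Ce^{-c_0m}$. In that case put $k_0=\lfloor c_0m/(2d)\rfloor$. Since $m\ge Crd$, inequality (1) then holds up to rank $\max(k_0+r,2r)$.

Given (1) for rank one, the variable $u^\top\mathcal X^*(\xi)v$ is Gaussian with variance at most 2, for unit vectors $u,v$. A union bound over two $1/4$-nets of size $9^d$ gives $\|\mathcal X^*\xi\|\le10\sqrt d$, except with probability $81^de^{-25d/4}\le e^{-d}$.

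Let $\Omega$ be the event on which these bounds hold and, under (B), also $\|\xi\|^2\le2m$. Its complement has probability at most $Ce^{-d}$, and at most $e^{-d}$ under (A). On $\Omega$, every matrix $E$ satisfies $\|\mathcal XE\|\le\sqrt2\|E\|_*$.

*The denominator.* On the set of Lemma 5 we have $\Delta=\Delta_1+E$, with $\operatorname{rank}\Delta_1\le2r$, $\|\Delta_1\|_F\le3\sqrt{rd}$ and $\|E\|_*\le1$. Hence $\log\mathcal L\ge-Crd$ there, and on $\Omega$
$$\int\mathcal L\,d\Pi\ge e^{-C\varepsilon^2}\mathcal V.\tag{3}$$

*Orbit averages.* We have $\log(1+R^2)\le\kappa$ and $r^2\kappa\le rN\kappa/L\le\varepsilon^2$. So Lemma 6 gives, for every $M$, every $c>0$ and independent Haar matrices $O,O'$,
$$E\,e^{-c\|OMO'-M_0\|_F^2}\le e^{C\varepsilon^2}\max(1,8/c)^{rd}\,\mathcal V.\tag{4}$$

*Matrices with $k(M)\le k_0$.* Let $k=k(M)$. Split off the singular values of $M$ that are at most $1/d$. This gives $\Delta=\Delta_1+E$, with $\operatorname{rank}\Delta_1\le k+r$ and $\|E\|_*\le1$. On $\Omega$ we have $\|\mathcal X\Delta\|^2\ge\|\Delta_1\|_F^2/4-2$. Therefore
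$$\log\mathcal L(M)\le10\sqrt d\big(\sqrt{k+r}\,\|\Delta_1\|_F+1\big)-\tfrac18\|\Delta_1\|_F^2+1\le420\,d(k+r)-\tfrac1{32}\|\Delta\|_F^2 .$$
For $K$ large, the bound (8) of Lemma 2 gives $\int e^{420dk(M)}d\Pi\le2$. Both $\Pi$ and $k(M)$ are orthogonally invariant. So we may first average over the orbit of $M$ and apply (4) with $c=1/64$. Together with (3), this yields, on $\Omega$,
$$\int_{k(M)\le k_0}e^{\|M-M_0\|_F^2/64}\,d\Pi(M\mid y)\le e^{C\varepsilon^2}.\tag{5}$$
Under (A) the integral runs over all $M$, and the two claims follow from Markov's and Jensen's inequalities.

*Matrices with $k(M)>k_0$, under (B).* On $\Omega$,
$$\log\mathcal L\le\|\xi\|^2-\|\mathcal X\Delta\|^2/4\le2m-\|\mathcal X\Delta\|^2/4 .$$
For fixed $\Delta$, the variable $\|\mathcal X\Delta\|^2$ has the law of $\zeta\|\Delta\|_F^2$, where $\zeta\sim\chi^2_m/m$. As $m\ge4rd$, we have $E\zeta^{-rd}\le2^{rd}$. Apply (4) with $c=\zeta/4$, and then (3) and (8):
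$$E\big[1_\Omega\,\Pi(k(M)>k_0\mid y)\big]\le e^{2m+C\varepsilon^2}\,\Pi(k(M)>k_0)\le e^{2m+C\varepsilon^2-c_0Km/128}.$$
For $K\ge512/c_0$ and $m\ge C\varepsilon^2$, this is at most $e^{-m}$. Combining it with (5) finishes the proof. ∎

# Supplementary material

## A Remaining proofs

### A.1 Proof of Theorem 2

We use the standard fact that $E\int_{\mathcal A}\mathcal L\,d\Pi=\Pi(\mathcal A)$. A set therefore has small posterior mass when its prior mass is small compared with the denominator [12, 15].

*Small variance: $\sigma^2\le rz/8$.* Let $M_0$ have $r$ singular values equal to $s=\sqrt{dz/8}$, and set $\mathcal A=\{\|M-M_0\|_F^2\le rs^2/8\}$. By Mirsky's inequality, on $\mathcal A$ we have $s_k(M)\ge s/2$ for $k=\lceil r/2\rceil$. Hence $s_k(P)^2\ge d/(4r)\ge d^{1/4}$.

Apply Lemma 2 with $u=\frac14\log d$. Its conditions hold because $1\le z\le d^{1/40}$ and $z\le\Lambda(u/4)$. It gives $\Pi(\mathcal A)\le e^{-rdz/2}$.

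The prior is centred and $\sigma^2d\le rs^2$, so Jensen's inequality gives
$$\log\int\mathcal L\,d\Pi\ge-\langle\xi,\mathcal XM_0\rangle-\sigma^2d-rs^2\ge-3rs^2,$$
except with probability $e^{-rs^2/4}$. Thus $E\,\Pi(\mathcal A\mid y)\le e^{-rdz/32}+e^{-rdz/8}$, which proves the claim in this case.

*Large variance: $\sigma^2>rz/8$.* Take $M_0=0$ and set $\Phi(\tau)=E_\Pi e^{-\tau\|M\|_F^2/2}$. Let $Q$ be the law of the weights with density $e^{-\tau\|M\|_F^2/2}/\Phi(\tau)$ relative to the prior. Put $\gamma=\tau E_Q\|M\|_F^2$ and $T=\tau\sigma^2d$. We claim that
$$\gamma\ge\min(T/6,\ d^{3/2}).\tag{6}$$
To prove this, we bound the Kullback–Leibler divergence $\mathrm{KL}(Q\|\Pi)$ from both sides.

For the lower bound, let $k=\lfloor d/(6L)\rfloor$. For $i\le k$ and $n\ge d$,
$$E(\chi^2_{n-i+1}/n)^{-k}\le(1-3k/n)^{-k}\le(1-1/(2L))^{-k}.$$
By (7), $E\det(V^\top P^\top PV)^{-k}\le2^{k^2}$ for every $d\times k$ matrix $V$ with orthonormal columns. For Haar distributed $V$, the arithmetic–geometric mean inequality gives $\|P\|_F^2/d\ge E_V\det(V^\top P^\top PV)^{1/k}$. By Jensen's inequality, $E_\Pi(\|P\|_F^2/d)^{-k^2}\le2^{k^2}$. The variational formula for the divergence and Jensen's inequality then give
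$$\mathrm{KL}(Q\|\Pi)\ge k^2\log\big(T/(2\gamma)\big).$$

For the upper bound, let $g$ be the vector of standardized entries of $G_l$. Then $\tau\|M\|_F^2=g^\top S_lg$, where $S_l\succeq0$ depends on the other layers. Under $Q$, and given those layers, $g\sim\mathcal N(0,(I+S_l)^{-1})$. Hence $\gamma=E_Q\operatorname{tr}S_l(I+S_l)^{-1}$.

This conditional covariance is at most $I$. So averaging a nonnegative quadratic form in one layer over the prior can only increase its $Q$-expectation. The function $\operatorname{tr}S_l$ is such a form in each remaining layer, as are its partial prior averages. Averaging over the layers one at a time gives $E_Q\operatorname{tr}S_l\le E_\Pi\operatorname{tr}S_l=T$.

For all $x\ge0$ we have $\log(1+x)\le(1+\log(1+T))\frac x{1+x}+\frac xT$. For a product measure, the divergence is at most the sum of the expected conditional divergences of each coordinate given the others. Therefore
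$$\mathrm{KL}(Q\|\Pi)\le\frac12\sum_lE_Q\log\det(I+S_l)\le\frac L2\big[(1+\log(1+T))\gamma+1\big].$$

Suppose that (6) fails. Then $w=\log(T/(2\gamma))\ge1$ and $1+\log(1+T)\le2w\log d$. The two bounds give $k^2\le L(\gamma\log d+1)\le2d^{1.6}\log d$. This contradicts $k^2\ge d^{1.8}/144$, so (6) holds.

For $\tau\in[2,4]$, inequality (6) gives $\gamma\ge\gamma_0:=rdz/24$. Since $(\log\Phi)'=-\gamma/(2\tau)$, it follows that $\Phi(4)\le e^{-\gamma_0/3}\Phi(2)$. The symmetry $M\mapsto-M$ and (1) give $\int\mathcal L\,d\Pi\ge\Phi(2)$. Consequently
$$E\,\Pi\big(\|M\|_F^2\le\gamma_0/12\mid y\big)\le e^{\gamma_0/6}\,\Phi(4)/\Phi(2)\le e^{-\gamma_0/6}.\qquad∎$$

### A.2 Proof of Corollary 1

Take $\kappa=K'\max(\sqrt t,\log d)$, with $K'=K'(a)$ large enough for (2) to hold with $R=d$. If $L\ge\log d$, then $\kappa/L\le K'$ because $t\le L$. Hence $\Lambda(8\kappa)\le C(a)(1+\log^2d/t)$. Since $N/L=d/t\ge d^{1/3}$, Theorem 1 gives the upper bounds in both parts. For part 1, note that $L\ge t\ge\log d$ eventually.

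If $t/\log^2d\to0$ along a subsequence, then $z\to\infty$ along it, and Theorem 2 excludes the rate $rd$.

In part 2, if $\log^2d/t\ge256$, then $z\ge\log^2d/(256t)$ and Theorem 2 applies. Otherwise the claimed rate is of order $rd$. The class $\mathcal M(r,d)$ contains a Euclidean ball of dimension $rd$ and radius $\sqrt{rd}$, so no estimator has a faster rate. Neither does any posterior [15, Theorem 2.5]. ∎

### A.3 Proof of Theorem 3

All statements below hold with probability tending to one. Put $\bar y_i=x_i+1/x_i$ if $i\le r$ and $x_i>1$, and $\bar y_i=2$ otherwise. By [9], $y_i\to\bar y_i$ for $i\le r+1$. The empirical law of the $y_j$ converges to the quarter-circle law $\mu$ on $[0,2]$.

Let $\nu$ be the law of $OM_0O'$ for independent Haar matrices $O,O'$. Define
$$F(Y)=\log\int e^{\langle Y,M\rangle-\|M\|_F^2/2}d\Pi(M),\qquad G(Y)=\log\int e^{\langle Y,M\rangle-\|M\|_F^2/2}d\nu(M).$$
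Both are symmetric functions of $y=(y_1,\dots,y_d)$. The function $F$ is convex, and $\hat M=\nabla F(Y)$. The gradient of a convex, orthogonally invariant function has the form [19]
$$\hat M=\sqrt d\sum_i\eta_iu_iv_i^\top,\qquad\eta_1\ge\dots\ge\eta_d\ge0 .$$

On the chamber $\mathcal C=\{y_1>\dots>y_d>0\}$, the normalized singular values of $Z$ have density
$$q(y)\propto\prod_{i<j}|y_i^2-y_j^2|\,e^{-d\sum_iy_i^2/2}.$$
Those of $Y$ have density $e^Gq$, and $\int_{\mathcal C}e^Fq=1$.

*Comparison of $F$ and $G$.* For large $d$, the first condition in (2) holds with $R=x_1\sqrt d$, and $\Lambda(8\kappa)\le128\omega$. Apply Lemma 4. Since $r^2L/N\to0$, its matrix $U$ tends to $I$. The matrix $G_LQ$ is asymptotically an isometry, and $\|G_L\|_F\le N$ with probability tending to one. So, with prior probability at least $\frac1{32}e^{-64r\omega d}$,
$$\sum_i|s_i(M)-s_i(M_0)|=o(\sqrt d).$$
Given its singular values, $M$ has Haar singular vectors. Also $\|Y\|=O(\sqrt d)$. Therefore
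$$F(Y)\ge G(Y)-64r\omega d-o(d).\tag{$*$}$$

*The nuclear norm of $\hat M$.* Let $k_1=10^4r$. By (8), $\Pi(k(M)>k_1)\le e^{-k_1\omega d/64}$. By the Cauchy–Schwarz inequality,
$$E\Big[e^{-G(Y)}\int_{k(M)>k_1}\|M\|_*\,e^{\langle Y,M\rangle-\|M\|_F^2/2}d\Pi\Big]=\int_{k(M)>k_1}\|M\|_*\,d\Pi\le e^{-78r\omega d}.$$
By $(*)$ and Markov's inequality, these matrices contribute $o(1)$ to the posterior mean of $\|M\|_*$.

If $k(M)\le k_1$, then $\|M\|_F^2\ge(\|M\|_*-1)_+^2/k_1$. So there is $A_x$, not depending on $\omega$, such that $\|M\|_*\ge A_x\sqrt d$ implies
$$\langle Y,M\rangle-\|M\|_F^2/2\le-\sqrt d\,\|M\|_*.$$
Jensen's inequality gives $F\ge-\sigma^2d/2\ge-1$, so these matrices also contribute $o(1)$. Hence $\sum_i\eta_i\le A_x+o(1)$.

*Moving one singular value.* Fix $i\le r+1$. Fix $h$ such that $\bar y_i+h$ exceeds 2 and differs from every $\bar y_j$, and put $y'=y+he_i$. Within the positive orthant, the translate $\mathcal C+he_i$ is covered, up to a null set, by $d$ permuted copies of $\mathcal C$. Thus
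$$E\Big[\frac{e^{F(y')}q(y')}{e^{G(y)}q(y)}\,1\{y_i'>0\}\Big]\le d .$$
Markov's inequality and $(*)$ give
$$F(y')-F(y)\le\log\frac{q(y)}{q(y')}+64r\omega d+o(d).$$

Let $I(y)=y^2/2-\int\log|y^2-v^2|\,d\mu(v)$. The Stieltjes transform of the semicircle law shows that $I'=\eta^*$ on $[2,\infty)$. The point $y_i'$ stays away from all other $y_j$, and the logarithm is upper semicontinuous. So
$$\log\frac{q(y)}{q(y')}\le d\,[I(\bar y_i+h)-I(\bar y_i)+o(1)].$$
By convexity, $F(y')-F(y)\ge hd\eta_i$. We conclude that
$$h\eta_i\le I(\bar y_i+h)-I(\bar y_i)+64r\omega+o(1).$$

Take $h=\omega^{2/3}$, and also $h=-\omega^{2/3}$ when $\bar y_i>2$. These choices are allowed if $\omega_0$ is small. The function $\eta^*$ is locally $\frac12$-Hölder and $\eta_i\ge0$, so $|\eta_i-\eta^*(\bar y_i)|\le C_x\omega^{1/3}$ for $i\le r+1$. Finally,
$$\|\hat M-M^*\|_F^2/d\le\sum_{i\le r}(\eta_i-\eta^*(y_i))^2+\eta_{r+1}\sum_i\eta_i\le C_x\omega^{1/3}.\qquad∎$$

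## B Technical lemmas

### B.1 Products of Gaussian matrices

The first lemma is the classical Bartlett decomposition. Its use for products goes back to [22]; see also [17].

**Lemma 1.** *Let $G_1,\dots,G_\ell$ be independent, with $\mathcal N(0,1/n_l)$ entries and all dimensions at least $k$. Then $G_\ell\cdots G_1=QB_\ell\cdots B_1$, where $Q$ is orthogonal and*
$$B_l=\begin{pmatrix}T_l&X_l\\0&H_l\end{pmatrix}.$$
*Here $T_l$ is $k\times k$ upper triangular, with $(T_l)_{ii}\sim(\chi^2_{n_l-i+1}/n_l)^{1/2}$. The other nonzero entries are $\mathcal N(0,1/n_l)$, and all entries of all the $B_l$ are independent.*

*Proof.* Householder reduction of the first $k$ columns gives $G_1=Q_1B_1$. The matrix $G_2Q_1$ has the law of $G_2$ and is independent of $G_1$. Iterate. ∎

In particular, for a fixed $d\times k$ matrix $A$, and with independent chi-squared variables,
$$\det(A^\top P^\top PA)\overset{d}=\det(A^\top A)\prod_{l\le L}\prod_{i\le k}\chi^2_{n_l-i+1}/n_l.\tag{7}$$

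**Lemma 2.** *Let $u>0$ and $u/(4d)\le z\le\Lambda(u/4)$. Suppose that $(1+\frac u{2z})(1+\frac{4z}u)\le e^{u/4-1}$. Then $\Pi(s_k(P)^2\ge e^u)\le e^{-kdz}$ for all $k\ge1$.*

*In particular, if $3\le L\le N$, $\sigma=e^{-\kappa/2}$ and $\kappa\ge K\log N$, then*
$$\Pi(k(M)\ge k)\le e^{-kd\Lambda(\kappa/8)}.\tag{8}$$

*Proof.* Let $\lambda=\lfloor4dz/u\rfloor$, so that $\lambda\ge\max(1,2dz/u)$. Let $A$ be an independent $d\times k$ standard Gaussian matrix. We have $E(\chi^2_n)^\lambda\le(n+\lambda)^\lambda$, so (7) gives
$$E\det(A^\top P^\top PA)^\lambda\le\big[(d+\lambda)(1+\lambda/d)(1+\lambda/N)^{L-1}\big]^{k\lambda}.$$
Given $P$, this determinant is at least $s_k(P)^{2k}\det(A_0)^2$, where $A_0$ is a $k\times k$ standard Gaussian matrix. Moreover $E\det(A_0)^{2\lambda}\ge((2\lambda-1)!!)^k\ge(\lambda/e)^{k\lambda}$. Hence
$$E\,s_k(P)^{2k\lambda}\le\big[e(1+d/\lambda)(1+\lambda/d)(1+\lambda/N)^{L-1}\big]^{k\lambda}\le e^{k\lambda u/2},$$
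where we used $\lambda\le N(e^{u/(4L)}-1)$. Markov's inequality gives the first claim.

For (8), take $u=\kappa/2$ and $z=\Lambda(\kappa/8)$. Then $4dz/u\ge N\kappa/(8L)\ge1$, and the product in the hypothesis is at most $6Ne^{\kappa/24}\le e^{\kappa/8-1}$. Finally, $s_k(M)>1/d$ implies $s_k(P)^2\ge e^u$. ∎

**Lemma 3.** *Let $L\ge3$, $r\le\min(d,N/L)$ and $L/4\le\ell\le L$. Consider a product of $\ell$ independent factors, each with $N$ rows and $\mathcal N(0,1/N)$ entries, the first having $d$ or $N$ columns. Let $D=\operatorname{diag}(e^{a_1},\dots,e^{a_r})$ with $-\kappa\le a_1\le\dots\le a_r\le\kappa$, and put $\beta=\max(1,\|D\|)$. With probability at least $\frac14e^{-rd\Lambda(8\kappa)/4}$, the product equals*
$$Q\begin{pmatrix}UD&X\\0&H\end{pmatrix},$$
*where $Q$ is orthogonal and*
$$\|U\|_F^2\le8r,\quad\|U^{-1}-I\|_F^2\le Cr^2L/N,\quad\|X\|_F^2\le8N\beta^2,\quad\|H\|_F^2\le8N.$$

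*Proof.* Use Lemma 1 with $k=r$, and change the measure by replacing each $T_l$ with $T_lD^{1/\ell}$. Each column of $T_l$ carries $N$ Gaussian degrees of freedom. The divergence of the new law from the old one is therefore
$$\mathrm{KL}=\ell\sum_{j\le r}\frac N2\big(e^{2a_j/\ell}-1-2a_j/\ell\big)\le rN\kappa(e^{2\kappa/\ell}-1)\le rd\Lambda(8\kappa)/8 .$$
An event of probability at least $1/2$ under the new law has probability at least $\frac14e^{-2\mathrm{KL}}$ under the old one. By Markov's inequality, it thus suffices to bound four second moments under the new law.

The upper left block is $UD$, where
$$U=\tilde T_\ell\cdots\tilde T_1,\qquad\tilde T_l=D^{(\ell-l)/\ell}\,T_l\,D^{-(\ell-l)/\ell}.$$
Since the $a_i$ increase, $\tilde T_l$ has the same diagonal as $T_l$, and independent centred entries of variance at most $1/N$ above it. So $E\tilde T_l^\top\tilde T_l\preceq I$, and $E\|U\|_F^2\le r$. Likewise $E\|H\|_F^2\le N$. The terms of
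$$X=\sum_l\tilde T_\ell\cdots\tilde T_{l+1}D^{(\ell-l)/\ell}X_lH_{l-1}\cdots H_1$$
are uncorrelated, so $E\|X\|_F^2\le\ell r\beta^2\le N\beta^2$.

It remains to treat the inverse. Write $\tilde T=\tilde T_l$. The rows $S_i$ of $S=\tilde T^{-1}$ satisfy
$$S_i=\tilde T_{ii}^{-1}\Big(e_i^\top-\sum_{j>i}\tilde T_{ij}S_j\Big),$$
and the $S_j$ with $j>i$ are independent of row $i$ of $\tilde T$. Hence $E\langle S_i,S_j\rangle=0$ for $i<j$, and
$$E\|S_i\|^2\le\frac N{N-i-1}\Big(1+\frac1N\sum_{j>i}E\|S_j\|^2\Big).$$
Backward induction gives $E\|S_i\|^2\le\rho:=N/(N-r-1)\le1+6r/N$. So $ESS^\top\preceq\rho I$, and $E\|U^{-1}\|_F^2\le r\rho^\ell$. Also $E(U^{-1})_{ii}\ge1$, by Jensen's inequality. Therefore $E\|U^{-1}-I\|_F^2\le r(\rho^\ell-1)\le e^6r^2L/N$. ∎

### B.2 Prior mass

In Lemmas 4 and 5 we assume $L\ge3$, $r\le\min(d,N/L)$, $R\ge1$, $\sigma=e^{-\kappa/2}$ and $\kappa\ge K\log(NR)$. We write $M_0=U_0\operatorname{diag}(s)V_0^\top$, where $U_0,V_0$ have $r$ orthonormal columns and $s_i\in[0,R]$.

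**Lemma 4.** *With probability at least $\frac1{16}e^{-rd\Lambda(8\kappa)/2}$,*
$$\sigma G_{L-1}\cdots G_1=QU\operatorname{diag}(s)V^\top+E,$$
*where $Q,V$ have $r$ orthonormal columns, $U$ satisfies the bounds of Lemma 3, and $\|E\|_F\le e^{-\kappa/5}$.*

*Proof.* Split the $L-1$ factors into two consecutive groups, each of size at least $L/4$. The first group will create a spectral gap, and the second will set the singular values.

Apply Lemma 3 to the first group with $D=e^\kappa I$. On its event, $\sigma$ times the product of that group has singular values $b_i$ with
$$R\le\frac{e^{\kappa/2}}{C\sqrt N}\le b_r\le b_1\le9\sqrt N e^{\kappa/2},\qquad b_{r+1}\le\sigma\sqrt{8N}.$$
Condition on the first group, and absorb its left singular vectors into the second group. This leaves the law of the second group unchanged.

Put $s_i'=\max(s_i,e^{-\kappa/4})$. The ratios $s_i'/b_i$ lie in $[e^{-\kappa},1]$, and we permute the first $r$ directions so that they increase. Apply Lemma 3 to the second group with $D=\operatorname{diag}(s_i'/b_i)$, for which $\beta=1$.

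The first $r$ directions contribute $QU\operatorname{diag}(s')V^\top$. The others contribute at most $4\sqrt N\,b_{r+1}\le12N\sigma$ in Frobenius norm. Replacing $s'$ by $s$ adds at most $\sqrt{8r}\,e^{-\kappa/4}$. Undoing the permutation conjugates $U$ and preserves its bounds. ∎

**Lemma 5.** *With prior probability at least $e^{-Crd-rd\Lambda(8\kappa)}\mathcal V$, we have $M=M_0+\Delta_1+E'$, where $\operatorname{rank}\Delta_1\le2r$, $\|\Delta_1\|_F\le3\sqrt{rd}$ and $\|E'\|_*\le1$.*

*Proof.* Work on the event of Lemma 4, and put $\delta_i=(1+s_i^2/d)^{-1/2}$. Then $\delta_is_i\le\sqrt d$.

By right invariance, we may take $V$ to be Haar distributed and independent of $(Q,U)$. The unit sphere is covered by $(3/\delta_i)^d$ balls of radius $\delta_i$. Some product of such balls therefore contains the columns of $V$ with probability at least $\prod_i(\delta_i/3)^d$. By invariance, with at least this probability, column $i$ of $V-V_0$ has norm at most $2\delta_i$ for every $i$.

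The matrix $W=G_LQ$ has independent $\mathcal N(0,1/d)$ entries. Let $\mathcal B$ be the set of $d\times r$ matrices whose $i$-th column has norm at most $\delta_i$ for every $i$. Then
$$\Pr(WU-U_0\in\mathcal B)=|\det U|^{-d}\Big(\frac d{2\pi}\Big)^{rd/2}\int_{\mathcal B}e^{-d\|(U_0+\Xi)U^{-1}\|_F^2/2}\,d\Xi .$$
We have $|\det U|\le8^{r/2}$ and $(d/2\pi)^{rd/2}\operatorname{vol}(\mathcal B)\ge\prod_i\delta_i^d$. The average of $\|(U_0+\Xi)U^{-1}\|_F^2$ over $\mathcal B$ is at most $2\|U^{-1}\|_F^2\le Cr$. By Jensen's inequality, the probability is at least $e^{-Crd}\prod_i\delta_i^d$.

On these events, the matrix
$$\Delta_1=(WU-U_0)\operatorname{diag}(s)V^\top+U_0\operatorname{diag}(s)(V-V_0)^\top$$
has the required rank and norm, and $\|W\|_F\le CN$. The matrix $G_L(I-QQ^\top)$ is independent of $W$, and its squared Frobenius norm is at most $2N$ with probability at least $1/2$. In that case $E'=G_LE$ satisfies $\|E'\|_*\le\|G_L\|_F\|E\|_F\le1$. Multiplying the probabilities and using $\prod_i\delta_i^{2d}=\mathcal V$ gives the claim. ∎

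**Lemma 6.** *Let $M_0=U_0\operatorname{diag}(s)V_0^\top$ have rank at most $r$. For every $M$, every $c>0$ and independent Haar matrices $O,O'$,*
$$E\,e^{-c\|OMO'-M_0\|_F^2}\le4^r\prod_{i\le r}\Big(1+\frac{cs_i^2}{8d}\Big)^{-(d-2r)_+}.$$

*Proof.* The left side equals $E\,e^{-c\|X-M\|_F^2}$, where $X=\sum_is_iu_iv_i^\top$ is uniform on the orbit of $M_0$. If $X^*$ is a point of the orbit nearest to $M$, then $\|X-X^*\|_F\le2\|X-M\|_F$. By invariance, the left side is thus at most $E\,e^{-c\|X-M_0\|_F^2/4}$.

Let $J,J'$ be the projections onto the orthogonal complements of the ranges of $U_0,V_0$. Then
$$\|X-M_0\|_F^2\ge\frac12\sum_is_i^2\big(\|Ju_i\|^2+\|J'v_i\|^2\big),$$
and the two frames are independent.

Given $u_1,\dots,u_{i-1}$, the vector $u_i$ is uniform on the unit sphere of a subspace of dimension $n\le d$. This subspace meets the range of $J$ in dimension at least $(d-2r)_+$. Write $u_i=g/\|g\|$, with $g$ standard Gaussian in the subspace. The event $\|g\|^2\le2n$ has probability at least $1/2$ and is independent of $u_i$. So, conditionally, for any $\alpha\ge0$,
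$$E\,e^{-\alpha\|Ju_i\|^2}\le2\,E\,e^{-\alpha\|Jg\|^2/(2n)}\le2(1+\alpha/d)^{-(d-2r)_+/2}.$$
Apply this successively with $\alpha=cs_i^2/8$, to both frames. ∎
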